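\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fN}{\mathfrak N}
\newcommand{\bt}{\mathbf t}
\newcommand{\bfa}{\mathbf a}
\newcommand{\Zp}{\widehat{\Z}^{(p)}}
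\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\title[Non-triviality of generalised Heegner cycles modulo $p$]{A short proof of the non-triviality modulo $p$ of the $p$-adic Abel--Jacobi image of generalised Heegner cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime split in an imaginary quadratic field, and let $\ell\neq p$ be a prime. A theorem of Burungale asserts that the normalised $p$-adic logarithm of a Heegner point is a unit for all but finitely many characters in a $\Z_\ell$-anticyclotomic family. The known proof goes through the Zariski density of CM points in self-products of a modular curve modulo $p$. We give a proof which needs no density theorem. Its tools are the Tate curve, Igusa's irreducibility theorem and the linear independence of characters. It also applies to generalised Heegner cycles, and it finds the exact local condition at the ramified primes dividing the level.
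\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
Bertolini, Darmon and Prasanna \cite{BDP1} expressed certain values of an anticyclotomic $p$-adic L-function through the $p$-adic Abel--Jacobi image of generalised Heegner cycles. In weight two this image is the $p$-adic logarithm of a Heegner point. According to a theorem of Burungale \cite{Bu}, these values are $p$-adic units for all but finitely many twists of $\ell$-power conductor. His argument rests on a Zariski density theorem for CM points in characteristic $p$. The aim of this article is to prove the theorem without it.

As in \cite{Bu}, the introduction deals with weight two. Higher weights are treated in \S\ref{ss:II}.

Fix an odd prime $p$ and embeddings of $\overline\Q$ into $\C$ and $\C_p$. Write $v_p$ for the resulting valuation, $\fm_p$ for its maximal ideal and $\F$ for its residue field. Let $K$ be an imaginary quadratic field with discriminant $-d_K$ and integer ring $\cO$, and put $\cO_b=\Z+b\cO$. Let $f=\sum\bfa_n(f)q^n\in S_2(\Gamma_0(N),\epsilon)$ be a normalised newform with $p\nmid N$. Two assumptions are in force throughout.
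\begin{itemize}
\item[(ord)] $p\cO=\fp\overline\fp$ with $\fp\ne\overline\fp$ and $\fp\subset\fm_p$.
\item[(Hg)] There is an ideal $\fN$ with $\cO/\fN\simeq\Z/N\Z$.
\end{itemize}
Let $N_\epsilon$ be the conductor of $\epsilon$, and $\fN_\epsilon$ the divisor of $\fN$ of norm $N_\epsilon$. For $b$ prime to $N$, let $\Sigma(b)$ be the finite set of Hecke characters $\chi$ over $K$ of conductor $b\fN_\epsilon$ such that
\begin{equation}\label{cc}
\chi(\beta\cO)=\epsilon(\beta\bmod\fN)\qquad\text{for all $\beta\in\cO_b$ prime to $bN$.}
\end{equation}
These are the conditions (C1) and (C2) of \cite{Bu}.

Let $\Phi_f:J_1(N)\to B_f$ be the quotient attached to $f$, and let $\omega_{B_f}$ be the differential which pulls back to $\omega_f=f\,dq/q$. Choose an elliptic curve $A_b$ with endomorphism ring $\cO_b$ and a generator $\bt$ of $A_b[\fN]$. This gives a point $x_b$ of $X_1(N)$. For an ideal $\fa$ prime to $bN$, let $\fa*x_b$ be its quotient by $A_b[\fa\cap\cO_b]$, which is also its conjugate under the Artin symbol of $\fa$. For $\chi\in\Sigma(b)$, put
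\begin{align*}
P_f(\chi)&=\sum_{[\fa]\in\Pic(\cO_b)}\chi^{-1}(\fa)\,\Phi_f(\fa*x_b-\infty)\in B_f(\overline\Q)\otimes_{\Z_f}\overline\Q,\\
\cE(f,\chi)&=1-\chi^{-1}(\overline\fp)\bfa_p(f)p^{-1}+\chi^{-2}(\overline\fp)\epsilon(p)p^{-1}.
\end{align*}
Here $\Z_f$ is the order generated by the Hecke eigenvalues.

Now fix $c$ prime to $pN$ and a prime $\ell\nmid pcN$. We shall use one condition on $f$ and two local conditions on $\chi\in\Sigma(c\ell^n)$.
\begin{itemize}
\item[(H)] $\bfa_{v_0}(f)\not\equiv0\bmod\fm_p$ for some prime $v_0\nmid c\ell N$ inert in $K$.
\item[(L1)] If $v$ is inert and $v\,\|\,c$, then $\chi_v(\cO_v^\times)$ is not a $p$-group.
\item[(L2)] If $v\mid(N,d_K)$ and the $v$-part $\epsilon_v$ of $\epsilon$ is trivial modulo $\fm_p$, then $\chi_v(\varpi_v)\not\equiv\bfa_v(f)\bmod\fm_p$. Here $\varpi_v$ is a uniformiser of $K_v$.
\end{itemize}

\begin{thmA}
Let $p,K,f,c$ and $\ell$ be as above. Assume \textup{(H)}, which holds if $\rho_f|_{G_K}\bmod\fm_p$ is absolutely irreducible.
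\begin{itemize}
\item[(i)] For all but finitely many $\chi\in\bigcup_n\Sigma(c\ell^n)$ satisfying \textup{(L1)} and \textup{(L2)},
\[
v_p\big(\cE(f,\chi)\log_{\omega_{B_f}}(P_f(\chi))\big)=0 .
\]
\item[(ii)] If $\chi\in\Sigma(c\ell^n)$ does not satisfy \textup{(L2)}, this valuation is positive.
\end{itemize}
\end{thmA}

We explain how \cite[Thm.~A]{Bu} follows. There $\ell$ is odd and unramified, and $\chi=\eta\nu$. The character $\eta\in\Sigma(c)$ is fixed, and $\nu$ is a ring class character of $\ell$-power order and conductor dividing $cN\ell^\infty$. For $P_f(\eta\nu)$ to be defined, $\eta\nu$ must lie in $\Sigma(c'\ell^n)$ for one of the finitely many $c'\mid c$. The hypotheses of \emph{loc.\ cit.} give ours, as follows.
\begin{itemize}
\item[(1)] \emph{$\overline\rho_f|_{G_K}$ is absolutely irreducible.} Then $\overline\rho_f(G_K)$ spans $M_2(\F)$, and so does its other coset in $\overline\rho_f(G_\Q)$, namely $\overline\rho_f(G_\Q\smallsetminus G_K)$. The trace cannot vanish on a spanning set. So Chebotarev's theorem gives (H).
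\item[(2)] \emph{$N^-$ is square-free.} This is a consequence of (Hg).
\item[(3)] \emph{$p\nmid|\eta_v(\cO_v^\times)|$ at the non-split primes $v$ in the conductor of $\eta$.} This passes to $\eta\nu$. It gives (L1), and it makes (L2) vacuous at $v\mid N_\epsilon$.
\item[(C3)] \emph{The local root numbers at finite primes equal $1$.} If $v\mid(N,d_K)$ and $v\nmid N_\epsilon$, then $f$ is an unramified twist of the Steinberg representation at $v$, and the root number is $-\bfa_v(f)/\eta_v(\varpi_v)$. Moreover $\nu_v(\varpi_v)=1$, since $\nu$ has odd order. So $\chi_v(\varpi_v)=-\bfa_v(f)$, which gives (L2) as $p$ is odd.
\end{itemize}

\begin{remark}
Two details of the printed statement in \cite{Bu} need care.

(a) Hypothesis (3) is printed for the non-split $v\mid c$, while \cite[Prop.~A.4]{Bu} uses it for the whole conductor, as above. With the narrower reading, Theorem A still gives the conclusion unless (L2) fails at some $v\mid(N_\epsilon,d_K)$. In that case the conclusion is false, by (ii). The last remark of the appendix shows that this case occurs.

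(b) The sum defining $P_f(\chi)$ is written in \cite{Bu} over the Galois group of the ring class field $H_{bN}$. This repeats each of our terms $[H_{bN}:H_b]$ times. The factor is harmless if it is prime to $p$. Otherwise it has to be omitted, since our expression is always integral (Proposition \ref{bdp}).
\end{remark}

\begin{corA}
Suppose that $f$ has no CM by $K$, that $\eta\in\Sigma(c)$ satisfies \textup{(C3)}, and that $\ell\nmid 2cN$. Then $P_f(\eta\nu)\ne0$ for all but finitely many $\nu$ as above.
\end{corA}
\begin{proof}
Choose an inert $v_0\nmid c\ell N$ with $\bfa_{v_0}(f)\neq0$. Then (H) and (3) hold for every large split prime $p$.
\end{proof}

Here is an outline of the proof. Modulo $p$, the expression in Theorem A is a toric period of a cusp form. Suppose that infinitely many of these periods vanish. Conjugating by Frobenius gives one linear relation, of fixed length, among the values of a fixed form $g^*$ at CM points of growing conductor. We regard these sequences of CM points as single points $y_1,\dots,y_h$ over a large field. Their elliptic curves are non-constant and pairwise non-isogenous, and
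\[
\sum_i\kappa_i\,g^*\Big(y_i\begin{pmatrix}1&t\\0&1\end{pmatrix}\Big)=0\qquad\text{for all }t\in\Q_\ell .
\]
The new step is to study this relation at a cusp. Averaging over an inertia group splits it into two relations. After two such splittings, only Tate curves remain, and the unipotent matrices multiply their parameters by roots of unity. Comparing Fourier coefficients then shows that two parameters are multiplicatively dependent, unless $g^*(y_1)=0$. The first alternative would give an isogeny. The second leads to $g^*=0$, which a short local argument excludes.

We compare this with the earlier proof. It follows Hida \cite{Hi1}, who rules out the relation by showing that the tuples of CM points are Zariski dense in a self-product of the modular curve. His argument uses Chai's theory of Hecke-stable subvarieties \cite{Ch}. Venkatesh pointed out a gap in it. Hida's repair \cite{Hi2} imposes an extra condition on the set of CM points and leaves ``all but finitely many'' open (see also \cite{BHKO}). For modular curves, the density has since been proven by Ohta \cite{Oh}, with a further finiteness theorem for irreducible components in infinite coverings. Besides the density theorem, \cite{Bu} needs Hsieh's toric forms and his computation of their local Whittaker coefficients \cite{Hs}. Here Theorem \ref{indep} replaces the first input and Proposition \ref{toric} the second. Both are proven in full from classical facts, and so is the weight two formula of \cite{BDP1}. We do not reprove the density, which is a stronger statement than the one needed.

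Several ideas are borrowed. The Frobenius argument is Sinnott's \cite{Si}, as adapted by Hida \cite{Hi1}. The separation of the ``algebraic'' torsion classes from the others appears in the work of Cornut \cite{C}, Vatsal \cite{V} and Hida. The passage from negative to positive powers of $q\,d/dq$ is from \cite{Bu}. The matrix identity \eqref{shear} is the shearing of unipotent orbits familiar from Ratner's work \cite{Ra}, though no ergodic theory is used. Detecting isogenies on Tate curves goes back to Serre \cite[Ch.~IV]{Se}. Monodromy was applied to CM points modulo $p$ by Edixhoven and Richard \cite{ER}, who use Zarhin's isogeny theorem. The appendix is an argument in the style of Ihara's lemma. Hung \cite{Hu} uses a related finite Fourier inversion for definite quaternion algebras.

Section \ref{s:mod} collects what we need about modular forms modulo $p$. Section \ref{s:per} proves the non-triviality of toric periods and the linear independence behind it. Section \ref{s:AJ} deduces Theorem A and its analogue in higher weight. The appendix shows that $g^*\ne0$.

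\medskip\noindent\textbf{Notation.}
The letter $v$ denotes a rational prime, and a subscript $v$ denotes completion. A superscript $(p)$ means that the factor at $p$ is omitted. The local components of a Hecke character $\chi$ are normalised so that a uniformiser at a prime $\mathfrak q$ outside the conductor maps to $\chi(\mathfrak q)$. We put $G=\GL_2(\A_f^{(p)})$ and $u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The matrix $u(1/v)$ is always placed at $v$.

\section{Modular curves and modular forms}\label{s:mod}
\noindent
This section fixes the language of modular forms modulo $p$ and records two properties of their $q$-expansions. General references are \cite{Ka1} and \cite{KM}.

\subsection{Igusa curves}
For $M\ge3$ prime to $p$, let $Y_M$ be the smooth affine curve over $\F_p$ which classifies an elliptic curve $E$, an invariant differential $\omega$ with Hasse invariant $1$, and a basis of $E[M]$. Put $Y=\varprojlim Y_M$. A geometric point of $Y$ is a triple $y=(E,\omega,\alpha)$ with $\alpha:(\Zp)^2\simeq T^{(p)}E$. We call $E$ \emph{the curve of $y$}. Equivalently, $y$ is such a triple up to prime-to-$p$ isogeny, with $\alpha$ a trivialisation of $T^{(p)}E\otimes\Q$. So $G$ acts on the $\F_p$-scheme $Y$ by $(E,\omega,\alpha)\gamma=(E,\omega,\alpha\gamma)$. We write $e_1,e_2$ for the standard basis.

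We use Igusa's theorem \cite[Cor.~10.9.2, Cor.~12.6.2]{KM} in two forms.
\begin{itemize}
\item[(Ir1)] The Weil pairing identifies the set of irreducible components of $Y_{M/\F}$ with the set of primitive $M$-th roots of unity.
\item[(Ir2)] Let $\Bbbk\supset\F$ be algebraically closed, and let $E$ be an elliptic curve over the rational function field $\Bbbk(j)$ with invariant $j$. Then the absolute Galois group of $\Bbbk(j)$ acts transitively on the lines in $T_\ell E\otimes\Q$.
\end{itemize}

\subsection{Cusp forms}\label{ss:forms}
Let $\cS$ be the space of regular functions on $Y_{/\F}$ which vanish at all cusps. It is a smooth representation of $G$ under $(\gamma\phi)(y)=\phi(y\gamma)$. We say that $\phi$ has level $M$ if it comes from $Y_M$. If $\phi$ is fixed by $\GL_2(\Z_v)$, let $T_v\phi$ be the sum of its values at the quotients $E/C$ with $|C|=v$. The differential and the level structure away from $v$ are carried along the isogeny. This operator commutes with the action of $G$ at the other primes.

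Let $f\in S_k(\Gamma_0(N),\epsilon)$ be a normalised newform of weight $k\geq2$, and let $m\in\Z$. The operator $d=q\,d/dq$ preserves cusp forms modulo $p$ and raises the weight by $p+1$ \cite{Ka2}. Apply $d^{m'}$ to $f \bmod \fm_p$, where $m'>0$ and $m'\equiv m\bmod p-1$. This gives a non-zero $g\in\cS$ with
\[
g(q)=\sum_{p\nmid n}n^m\bfa_n(f)q^n .
\]
It depends only on $E$, $\omega$ and the point $\bt=\alpha(e_1/N)$ of order $N$. It satisfies
\begin{equation}\label{g}
g(E,\beta\omega,a\bt)=\beta^{-k-2m}\epsilon(a)\,g(E,\omega,\bt),\qquad T_vg=v^{1+m}\bfa_v(f)\,g\quad(v\ne p).
\end{equation}
For $v\mid N$, the sum defining $T_v$ is restricted to $C\not\subset\langle\bt\rangle$.

\subsection{Tate curves}

\begin{lm}\label{tate}
Let $\phi\in\cS$ have level $M$. Let $y=(E,\omega,\alpha)$ be a point of $Y$ over an algebraic closure of a Laurent series field over $\Bbbk\supset\F$. Suppose that $E=\Gm/q^{\Z}$ is a Tate curve and that $\alpha_v(e_1)\in T_v\Gm$ for some $v\ne p$.
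\begin{itemize}
\item[(i)] There are an $M$-th root $z$ of $q$, a non-trivial smooth character $\psi:\Q_v\to\F^\times$, and a cusp of $Y_M$ at which $\phi$ has Fourier coefficients $a(n)\in\F$, such that
\[
\phi(yu(t))=\sum_{n\ge1}a(n)\psi(nt)z^n\qquad(t\in\Q_v).
\]
\item[(ii)] Suppose that $\phi$ is an eigenvector of $T_r$ for a prime $r\equiv1\bmod pM$. Then there is a power $R>1$ of $r$ with $a(Rn)=a(n)$ for all $n\ge1$.
\end{itemize}
\end{lm}
\begin{proof}
A compatible system of prime-to-$p$ roots of $q$ is an element $\tilde q\in T^{(p)}E$ which spans a complement of $T^{(p)}\Gm$. Let $z$ be its $M$-th member. The coordinates of $\alpha$ in this decomposition, together with $\omega/\omega_{\rm can}\in\F_p^\times$, determine a cusp, and $\phi(y)=\sum a(n)z^n$.

Replacing $\alpha$ by $\alpha u(t)$ amounts to keeping the coordinates and replacing $\tilde q$ by $\tilde q\tilde\zeta^{\,t}$, for a fixed generator $\tilde\zeta$ of $T_v\Gm$. The latter is a compatible system of roots of an element $q'$ with $q'/q\in\mu_{v^\infty}$. The identity of $\Gm$ induces a prime-to-$p$ quasi-isogeny between the Tate curves of $q$ and $q'$, and it preserves $\omega_{\rm can}$. So $yu(t)$ lies at the same cusp, with $z$ multiplied by the $M$-th member $\psi(t)$ of $\tilde\zeta^{\,t}$. This proves (i).

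As $r\equiv1\bmod pM$, the quotients of $E$ of degree $r$ also lie at the same cusp. Their parameters are $z^r$ and the $r$-th roots of $z$. Hence $a(r^2n)=\mu\,a(rn)-a(n)$ for all $n\ge1$, where $\mu$ is the eigenvalue. The matrix of this recursion lies in $\SL_2(\F)$, so it has finite order.
\end{proof}

\begin{cor}\label{ihara}
Let $v\ne p$. If $\phi\in\cS$ is fixed by $\SL_2(\Z_v)$ and by one further element of $\SL_2(\Q_v)$, then $\phi=0$.
\end{cor}
\begin{proof}
The subgroup $\SL_2(\Z_v)$ is maximal in $\SL_2(\Q_v)$, so $\phi$ is fixed by every $u(t)$ with $t\in\Q_v$. By Lemma \ref{tate}(i), its expansion vanishes at each cusp where $\alpha(e_1)\in T^{(p)}\Gm$. By (Ir1), every component has such a cusp.
\end{proof}

\section{Anticyclotomic toric periods}\label{s:per}
\noindent
In \S\ref{ss:nontriv} we reduce the non-triviality of toric periods to a linear independence. The independence is proven in \S\ref{ss:indep}, which uses only \S\ref{s:mod}.

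\subsection{Non-triviality}\label{ss:nontriv}
Let $f,k,m$ and $g$ be as in \S\ref{ss:forms}. Define $\Sigma_m(b)$ like $\Sigma(b)$, with the right side of \eqref{cc} multiplied by $\beta^{k+2m}$. In (L2), replace $\bfa_v(f)$ by $v^{1+m}\bfa_v(f)$. The introduction is the case $k=2$, $m=-1$.

Let $b=c\ell^n$. By (ord), the reduction of $x_b$ is ordinary. We equip it with a differential of Hasse invariant $1$. For $\chi\in\Sigma_m(b)$, the toric period is
\[
P(\chi)=\sum_{[\fa]\in\Pic(\cO_b)}\chi^{-1}(\fa)\,g(\fa*x_b)\in\F ,
\]
with the ideals $\fa$ prime to $pbN$. The possible pairs $(A_b,\bt)$ form one orbit under these ideals. So other choices multiply $P(\chi)$ by a non-zero constant.

\begin{thm}\label{main}
Assume \textup{(H)}. Then $P(\chi)\ne0$ for all but finitely many $\chi\in\bigcup_n\Sigma_m(c\ell^n)$ satisfying \textup{(L1)} and \textup{(L2)}. If $\chi$ does not satisfy \textup{(L2)}, then $P(\chi)=0$.
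\end{thm}

We first write the period adelically. Let $A_{/\F}$ be the reduction of $\C/\cO_c$. Then $\End(A)=\cO_c$ and $T^{(p)}A=\Lambda:=\cO_c\otimes\Zp$. Write $\cO_\ell=\Z_\ell[\vartheta]$. Choose a basis $e_1,e_2$ of $\Lambda$ such that $e_1/N$ generates $\fN^{-1}\Lambda/\Lambda$, and such that $(e_1,e_2)=(\vartheta,1)$ at $\ell$. This gives a point $x=(A,\omega,\alpha)\in Y(\F)$ and an embedding of $\T=(K\otimes\A_f^{(p)})^\times$ into $G$. Put $\varsigma_n=\mathrm{diag}(\ell^n,1)\in\GL_2(\Q_\ell)$. For $a\in\T$, the curve of $xa\varsigma_n$ has Tate module $a(\cO_{c\ell^n}\otimes\Zp)$ and endomorphism ring $\cO_{c\ell^n}$. We may take $x\varsigma_n$ as the reduction of $x_b$. An ideal prime to $pbN$ acts on it through the inverse of a corresponding idele.

Let $\lambda_\chi:\T\to\F^\times$ be the reduction of $\prod_{v\neq p}\chi_v$. It sends $\beta\in\cO_{(p)}^\times$ to $\beta^{k+2m}$, and $a\in(\cO_b\otimes\Zp)^\times$ to $\epsilon(a\bmod\fN)^{-1}$. By \eqref{g}, the summand in
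\begin{equation}\label{period}
P(\chi)=\sum_{a\in\Gamma_n}\lambda_\chi(a)\,g(xa\varsigma_n),\qquad
\Gamma_n=\T/\cO_{(p)}^\times(\cO_{c\ell^n}\otimes\Zp)^\times=\Pic(\cO_{c\ell^n}),
\end{equation}
is well defined. Similarly, $\Q_v^\times\cO_{c,v}^\times$ acts on $g$ through $\lambda_\chi^{-1}$ for $v\ne p,\ell$.

Put $U=\Z_\ell^\times\prod_{v\ne p,\ell}\cO_{c,v}^\times$ and $\Gamma=\T/\cO_{(p)}^\times U$. The ideles of $\Q$ are trivial in $\Gamma$. The map $\cO_\ell^\times/\Z_\ell^\times\to\Gamma$ has finite kernel and cokernel, so $\Gamma\simeq\Delta\times\Z_\ell$ with $\Delta$ finite. For large $n$, the kernel $\Gamma^{(n)}$ of $\Gamma\to\Gamma_n$ is torsion-free and has index $\ell$ in $\Gamma^{(n-1)}$.

Let $\cT_v$ be $\Q_v^\times\cO_v^\times$ if $v$ splits, and $K_v^\times$ otherwise. Put
\[
\Delta^{alg}=\prod_{v\neq p,\ell}\cT_v/\Q_v^\times\cO_{c,v}^\times .
\]
Only the primes $v\mid cd_K$ contribute. This finite group embeds into $\Delta$, because an element of $K$ whose image in $K_\ell$ lies in $\Q_\ell$ is rational. Let $\delta_1=1,\delta_2,\dots,\delta_h\in\T$ represent $\Delta/\Delta^{alg}$.

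\begin{proof}[Proof of Theorem \ref{main}]
If (L2) fails at $v$, then $\lambda_\chi(\varpi_v)\varpi_vg=-g$ by Proposition \ref{toric}(ii). The substitution $a\mapsto a\varpi_v$ in \eqref{period} gives $P(\chi)=-P(\chi)$, so $P(\chi)=0$.

Suppose that the first assertion is false. Then, for $n$ in an infinite set $\cN$, there is a character $\chi_n\in\Sigma_m(c\ell^n)$ satisfying (L1) and (L2) with $P(\chi_n)=0$. The ratios of the $\lambda_{\chi_n}$ are characters of $\Gamma$. After shrinking $\cN$, we may write $\lambda_{\chi_n}=\lambda\nu_n$, where $\lambda$ is a fixed member of the sequence and $\nu_n$ is a character of $\Gamma/\Delta\simeq\Z_\ell$. We discard finitely many $n$ whenever convenient. Reduction modulo $\fm_p$ is injective on $\ell$-power roots of unity, so $\ker\nu_n=\Delta\times\Gamma^{(n)}$.

\medskip\noindent\underline{Frobenius}.
Choose a power $Q$ of $p$ such that $A,\omega,g$ and $\lambda$ are defined over $\F_Q$, and such that $\ell^s\,\|\,Q-1$ with $s\ge2$. The Frobenius of $\F/\F_Q$ sends $x$ to $x\pi$, where $\pi\in\T$ is the image of the Frobenius endomorphism of $A$. So the sums $P_n(\nu)=\sum_{a\in\Gamma_n}\lambda\nu(a)g(xa\varsigma_n)$ satisfy
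\[
P_n(\nu)^Q=(\lambda\nu^Q)(\pi)^{-1}P_n(\nu^Q).
\]
The powers of $Q$ are dense in $1+\ell^s\Z_\ell$. Hence $P_n(\nu_n\cdot\nu_n^{i\ell^s})=0$ for all $i\in\Z$. The $\nu_n^{i\ell^s}$ are all the characters of the cyclic $\ell$-group $\Gamma/\Delta\Gamma^{(n-s)}$. By Fourier inversion,
\begin{equation}\label{coset}
\sum_{\gamma\in\Delta\times\Gamma^{(n-s)}/\Gamma^{(n)}}\lambda\nu_n(\gamma)\,g(xa\gamma\varsigma_n)=0\qquad\text{for all }a\in\T .
\end{equation}

Put $\gamma_n(t)=1+t\ell^n\vartheta\in K_\ell$. For fixed $t\in\Q_\ell$ and $n\to\infty$,
\begin{equation}\label{limit}
\varsigma_n^{-1}\gamma_n(t)\varsigma_n=
\begin{pmatrix}1+t\ell^n(\vartheta+\overline\vartheta)&t\\-t\ell^{2n}\vartheta\overline\vartheta&1\end{pmatrix}\longrightarrow u(t).
\end{equation}
For large $n$, the map $\gamma_n$ induces an isomorphism $\ell^{-s}\Z_\ell/\Z_\ell\simeq\Gamma^{(n-s)}/\Gamma^{(n)}$, and $\lambda\circ\gamma_n=1$ on $\ell^{-s}\Z_\ell$. After shrinking $\cN$, the faithful character $\psi=\nu_n\circ\gamma_n$ of $\ell^{-s}\Z_\ell/\Z_\ell$ does not depend on $n$. Define
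\begin{equation}\label{gstar}
g^*=\sum_{t\in\ell^{-s}\Z_\ell/\Z_\ell}\ \sum_{\tau\in\Delta^{alg}}\psi(t)\lambda(\tau)\,u(t)\tau g\in\cS .
\end{equation}
This form has the same $T_v$-eigenvalues as $g$ for $v\nmid pc\ell Nd_K$. It is an eigenvector of $u(1/\ell)$ with eigenvalue $\psi(1/\ell)^{-1}\ne1$. By \eqref{coset} and \eqref{limit},
\begin{equation}\label{rel}
\sum_{i=1}^h\lambda(\delta_i)\,g^*(xa\delta_i\varsigma_n)=0\qquad\text{for all $a\in\T$ and $n\in\cN$.}
\end{equation}

\medskip\noindent\underline{Generic points}.
Let $\Omega$ be an ultrapower of $\F$, namely the quotient of $\F^{\cN}$ by a maximal ideal containing the finitely supported sequences. It is an algebraically closed field. Any finite system of polynomial equations and inequations which holds in $\Omega$ holds at infinitely many $n\in\cN$. Since $Y$ is affine, the sequence $(xa\varsigma_n)_n$ defines a point $y(a)\in Y(\Omega)$. Its $j$-invariant is not in $\F$, because the curves in the sequence have distinct endomorphism rings. Replace $a$ by $a\gamma_n(t)$ in \eqref{rel} and use \eqref{limit} again. We obtain
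\begin{equation}\label{genrel}
\sum_{i=1}^h\lambda(\delta_i)\,g^*(y(a\delta_i)u(t))=0\qquad\text{for all $a\in\T$ and $t\in\Q_\ell$.}
\end{equation}

We claim that the curves of $y(a\delta_1),\dots,y(a\delta_h)$ are pairwise non-isogenous. Suppose that the $i$-th is isogenous to the $i'$-th, and put $\delta=\delta_i/\delta_{i'}$. Then, for infinitely many $n$, the curves of $xa\delta_i\varsigma_n$ and $xa\delta_{i'}\varsigma_n$ are linked by an isogeny of one fixed degree. This isogeny is a $p$-integral element $\beta_n$ of $\End(A)\otimes\Q=K$ with $\beta_n\delta\in\cO_{c\ell^n}\otimes\Zp$. The $\beta_n$ have a fixed norm and lie in a fixed fractional ideal. So one value $\beta$ occurs infinitely often, and $(\beta\delta)_\ell\in\bigcap_n\cO_{c\ell^n,\ell}=\Z_\ell$.

As $\delta$ is torsion in $\Gamma$, we have $\delta^e\in\gamma U$ for some $e\geq1$ and $\gamma\in\cO_{(p)}^\times$. The component at $\ell$ shows that $\beta^e\gamma\in\Q^\times$. This has two consequences. First, $\beta\in p^{\Z}\cO_{(p)}^\times$, so $\delta$ and $\beta\delta$ have the same class in $\Gamma$. Second, $(\beta\delta)^e\in\Q^\times U$, so $(\beta\delta)_v\in\cT_v$ for all $v\ne p,\ell$. Thus the class of $\delta$ lies in $\Delta^{alg}$, and $i=i'$.

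\medskip\noindent\underline{Conclusion}.
Theorem \ref{indep} below applies to \eqref{genrel}. It gives $g^*(y(a))=0$ for every $a\in\T$. Let $M$ be a level of $g^*$ which is divisible by $d_K$ and prime to $v_0$. The point $y(a)$ lies over the generic point of a component of $Y_{M/\F}$, so $g^*$ vanishes on that component.

Let $\zeta$ label the component of $y(1)$, as in (Ir1). An isogeny of prime degree $v\nmid pM$ raises the label to the $v$-th power. Take for $a^{-1}$ a uniformiser at a prime above a split $v$. By Dirichlet's theorem, $g^*$ vanishes on all the components $\zeta^i$ with $\big(\frac{-d_K}{i}\big)=1$. The isogenies of degree $v_0$ carry each remaining component into one of these. So $T_{v_0}g^*$ vanishes on the remaining components. By (H) and \eqref{g}, it is a non-zero multiple of $g^*$. Hence $g^*=0$, contrary to Proposition \ref{toric}(i).
\end{proof}

\subsection{Linear independence}\label{ss:indep}
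The next theorem takes the place of the Zariski density of CM points.

\begin{thm}\label{indep}
Let $\Omega\supset\F$ be an algebraically closed field. Let $y_1,\dots,y_h\in Y(\Omega)$ have pairwise non-isogenous curves $E_1,\dots,E_h$, with $j(E_1)\notin\F$. Let $\phi\in\cS$ be an eigenvector of almost all $T_v$, and suppose that $u(1/\ell)\phi=\zeta\phi$ with $\zeta\ne1$. If $\kappa_1,\dots,\kappa_h\in\F^\times$ and
\[
\sum_{i=1}^h\kappa_i\,\phi(y_iu(t))=0\qquad\text{for all }t\in\Q_\ell,
\]
then $\phi(y_1)=0$.
\end{thm}

\begin{lm}\label{powers}
Let $\xi_1,\dots,\xi_h$ be non-zero elements of a field containing $\F$, with $h\ge1$. Let $b_1,\dots,b_h\in\F^\times$, and let $R>1$ be an integer with $R\equiv1\bmod p$. If $\sum_ib_i\xi_i^{R^e}=0$ for all $e\ge1$, then $\xi_i/\xi_{i'}\in\F^\times$ for some $i\ne i'$.
\end{lm}
\begin{proof}
Choose a maximal ideal $\fm$ of the noetherian domain $\F[\xi_1^{\pm1},\dots,\xi_h^{\pm1}]$. Write $\xi_i=\zeta_iu_i$ with $\zeta_i\in\F^\times$ and $u_i\in1+\fm$. The $\zeta_i$ are roots of unity. After replacing $R$ by a power, we therefore have $\zeta_i^{R^e}=\zeta_i^R$ for all $e\ge1$. Let $p^a\,\|\,R-1$. The $R^e$ are dense in $1+p^a\Z_p$, and $u_i$ has $p$-power order modulo each power of $\fm$. So, for every $n\ge0$,
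\[
\sum_ib_i\zeta_i^Ru_i\cdot(u_i^{p^a})^n\in\bigcap_{e\geq1}\fm^e=0 .
\]
By Vandermonde's determinant, two of the $u_i^{p^a}$ coincide. Hence so do two of the $u_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Put $j=j(E_1)$. Extend $j$ to a transcendence basis of $\Omega/\F$, and let $\Bbbk$ be the algebraic closure of the field generated over $\F$ by the other members. Then $\Omega$ is an algebraic closure of $\Bbbk(j)$. Let $M$ be a level of $\phi$. Choose a finite extension $F/\Bbbk(j)$ over which the images of the $y_i$ in $Y_M$ are rational and the $E_i$ are semistable. For $\sigma\in\Aut(\Omega/F)$ we then have $\sigma(y_i)=y_i\rho_i(\sigma)$, where $\rho_i(\sigma)\in\GL_2(\Zp)$ is congruent to $1$ modulo $M$.

Let $w$ be a valuation of $\Omega$, trivial on $\Bbbk$, with $w(j)<0$. The completion $F_w$ is a Laurent series field over $\Bbbk$. Its absolute Galois group $I_w\subset\Aut(\Omega/F)$ surjects onto $\Z_\ell$ by the tame character $\sigma\mapsto s(\sigma)$. On $I_w$ we have
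\[
\rho_i(\sigma)_\ell=1+s(\sigma)X_i(w),\qquad X_i(w)^2=0 .
\]
If $E_i$ has good reduction, then $X_i(w)=0$. Otherwise $E_i$ is a Tate curve over $F_w$, and $X_i(w)$ is non-zero. Its kernel is then the \emph{toric line} $\alpha_i^{-1}(T_\ell\Gm\otimes\Q)\subset\Q_\ell^2$. Let $D(w)$ be the set of $i$ for which $E_i$ is a Tate curve with toric line different from $\Q_\ell e_1$. Equivalently, $X_i(w)$ is not upper triangular.

\medskip\noindent\underline{Splitting a relation}.
Call $S\subset\{1,\dots,h\}$ a \emph{relation} if $\sum_{i\in S}\kappa_i\phi(y_iu(t))=0$ whenever $|t|_\ell$ is large. We claim that if $S$ is a relation, then so are $S\smallsetminus D(w)$ and $S\cap D(w)$.

Apply $I_w$ to the relation. The components of $\rho_i(\sigma)$ away from $\ell$ commute with $u(t)$ and fix $\phi$. So, for large $|t|_\ell$,
\begin{equation}\label{conj}
\sum_{i\in S}\kappa_i\,\phi\big(y_i(1+sX_i(w))u(t)\big)=0\qquad\text{for all }s\in\Z_\ell .
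\end{equation}
Each term is locally constant in $s$. As $\ell\ne p$, it has a mean value over $\Z_\ell$.

If $i\notin D(w)$, then $1+sX_i(w)$ also commutes with $u(t)$ and fixes $\phi$. So the $i$-th term does not depend on $s$.

If $i\in D(w)$, write $X_i(w)=X=\left(\begin{smallmatrix}a&b\\ \gamma&-a\end{smallmatrix}\right)$ with $\gamma\ne0$, and put $s_t=-1/(\ell\gamma t^2)$. As $|t|_\ell\to\infty$, we have $s_t\to0$ and
\begin{equation}\label{shear}
u(-t)(1+s_tX)u(t)=1+s_t\begin{pmatrix}a-\gamma t&b+2at-\gamma t^2\\ \gamma&\gamma t-a\end{pmatrix}\longrightarrow u(1/\ell).
\end{equation}
For large $|t|_\ell$, the translation $s\mapsto s+s_t$ of $\Z_\ell$ therefore multiplies the $i$-th term by $\zeta\neq1$. So its mean value is zero.

Taking the mean value of \eqref{conj} now shows that $S\smallsetminus D(w)$ is a relation. By subtraction, so is $S\cap D(w)$.

\medskip\noindent\underline{Reduction to Tate curves}.
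Conjugating $w$ conjugates the toric line of $E_1$. By (Ir2), we may choose $w$ so that this line is $\Q_\ell e_1$. By (Ir2) again, the subgroup $\Aut(\Omega/F)$ of finite index does not fix this line. So there is a conjugate $w'$ of $w$, with the same restriction to $F$, such that $1\in D(w')$. By the claim, applied to $w'$ and then to $w$, the set
\[
S=D(w')\smallsetminus D(w)
\]
is a relation. It contains $1$. If $i\in S$, then $E_i$ has bad reduction at $w'|_F=w|_F$. So it is a Tate curve $\Gm/q_i^{\Z}$ over $F_w$, and its toric line at $w$ is $\Q_\ell e_1$. By Lemma \ref{tate}(i),
\begin{equation}\label{series}
\sum_{i\in S}\sum_{n\ge1}\kappa_ia_i(n)z_i^n\,\psi_i(nt)=0\qquad\text{for large }|t|_\ell,
\end{equation}
where $z_i^M=q_i$.

\medskip\noindent\underline{Comparing coefficients}.
Modulo any power of the maximal ideal, \eqref{series} involves finitely many characters of $\Q_\ell$. They remain distinct on a large compact subgroup, and so they are linearly independent on each of its cosets. Hence the total coefficient of each character in \eqref{series} is zero.

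Suppose that $\phi(y_1)\ne0$, and choose $n_1$ with $a_1(n_1)\ne0$. Let $J$ be the set of $i\in S$ such that $\psi_i(n_it)=\psi_1(n_1t)$ identically in $t$ for some $n_i\in\Q_{>0}$, necessarily unique. Choose a prime $r\equiv1\bmod pM$ which divides none of the denominators of the $n_i$, and for which $\phi$ is an eigenvector of $T_r$. Lemma \ref{tate}(ii) gives a power $R$ of $r$ with $a_i(Rn)=a_i(n)$ for all $i$ and $n$. The coefficient of the character $t\mapsto\psi_1(R^en_1t)$ in \eqref{series} is thus
\[
\sum_{i\in J,\ n_i\in\Z}\kappa_ia_i(n_i)\,(z_i^{n_i})^{R^e}=0\qquad(e\ge1).
\]
The term $i=1$ is non-zero. Apply Lemma \ref{powers} to the non-zero terms. It shows that $z_i^{n_i}/z_{i'}^{n_{i'}}$ is a root of unity for some $i\ne i'$. So $q_i$ and $q_{i'}$ have a common power $q$, with positive exponents. Then $\Gm/q^{\Z}$ is isogenous to both $E_i$ and $E_{i'}$. An isogeny between these two curves over an extension of $\Omega$ is defined over $\Omega$. This contradicts the hypothesis.
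\end{proof}

\section{Non-triviality of the $p$-adic Abel--Jacobi image modulo $p$}\label{s:AJ}
\noindent
It remains to identify the toric periods with the arithmetic invariants. Heegner points are treated in \S\ref{ss:I}, and cycles of higher weight in \S\ref{ss:II}.

\subsection{Non-triviality, I}\label{ss:I}
Take $k=2$ and $m=-1$. The following is the reduction modulo $p$ of the formula of \cite{BDP1}. We include a direct proof, based on a construction which also appears in the work of Buium and Poonen \cite{BP}.

\begin{prop}\label{bdp}
For $\chi\in\Sigma(c\ell^n)$, the number $\cE(f,\chi)\log_{\omega_{B_f}}(P_f(\chi))$ is $p$-integral, and its reduction is $P(\chi)$.
\end{prop}
\begin{proof}
Let $W=W(\F)$. Let $\mathcal X=\mathrm{Spf}\,\mathcal R$ be the complement of the supersingular points in the $p$-adic completion of $X_1(N)_{/W}$. Define $\iota:\mathcal X\to J_1(N)$ by $\iota(y)=y-\infty$. Let $V$ be the endomorphism $(E,\bt)\mapsto(E/C,p^{-1}\bt)$ of $\mathcal X$, where $C$ is the canonical subgroup. It fixes $\infty$ and acts there by $q\mapsto q^p$.

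Modulo $p$ we have $V=\langle p\rangle^{-1}\mathrm{Fr}$. The Eichler--Shimura relation $\mathrm{Fr}^2-T_p\mathrm{Fr}+p\langle p\rangle=0$ shows that
\[
\Theta=p\,\iota-T_p\circ\iota\circ V+\langle p\rangle\circ\iota\circ V^2
\]
is zero modulo $p$. So $\Theta$ is a point of the formal group of $J_1(N)$ with coordinates in $p\mathcal R$. The differential $\omega_f$ is integral. Hence the terms of degree $n$ in the series $\log_{\omega_f}$ have denominators dividing $n$, and $\tilde g=p^{-1}\log_{\omega_f}(\Theta)$ lies in $\mathcal R\otimes_WW[\Z_f]$. With $L=\log_{\omega_f}\circ\,\iota$, we have
\begin{equation}\label{coleman}
\tilde g=L-p^{-1}\bfa_p(f)\,L\circ V+p^{-1}\epsilon(p)\,L\circ V^2 .
\end{equation}
Near $\infty$ we have $L=\sum n^{-1}\bfa_n(f)q^n$. So $\tilde g$ has the expansion $\sum_{p\nmid n}n^{-1}\bfa_n(f)q^n$, and it reduces to $g$.

The canonical subgroup of one of our CM curves is its $\fp$-torsion. Hence $V(\overline\fp\fa*x_b)=\fa*x_b$. Evaluate \eqref{coleman} at $\fa*x_b$, multiply by $\chi^{-1}(\fa)$ and sum over $\Pic(\cO_b)$. The terms depend only on the class of $\fa$, since differences of cusps are torsion. The result is
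\[
\sum_{[\fa]}\chi^{-1}(\fa)\,\tilde g(\fa*x_b)=\cE(f,\chi)\sum_{[\fa]}\chi^{-1}(\fa)L(\fa*x_b)=\cE(f,\chi)\log_{\omega_{B_f}}(P_f(\chi)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Proposition \ref{bdp} with Theorem \ref{main}.
\end{proof}

\subsection{Non-triviality, II}\label{ss:II}
Let $k\ge2$, $0\le j\le k-2$ and $m=-1-j$. We use the setting of \cite{BDP1}, where $N>4$. Let $A_1=\C/\cO$, and let $\omega_1$ be a differential on $A_1$ with non-zero reduction modulo $\fm_p$. Complete it to a basis $\omega_1,\eta_1$ of de Rham cohomology as in \cite[(1.4.2)]{BDP1}. Let $\varphi_0:A_1\to A_b$ be the standard isogeny of degree $b=c\ell^n$, and give $x_b$ the differential which pulls back to $\omega_1$. Let $\varphi_\fa$ be the isogeny from $x_b$ to $\fa*x_b$. The composite $\varphi_\fa\varphi_0$ defines a generalised Heegner cycle $\Delta_{\varphi_\fa\varphi_0}$ on the product of a Kuga--Sato variety with $A_1^{k-2}$.

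For $\chi\in\Sigma_m(b)$, the character $\chi'=\chi\mathbf N_K^{1+j}$ has infinity type $(k-1-j,1+j)$. Put
\begin{align*}
\Delta_{\chi'}&=\sum_{[\fa]\in\Pic(\cO_b)}\chi'^{-1}(\fa)\mathbf N_K(\fa)\,\Delta_{\varphi_\fa\varphi_0},\\
\cE_p(f,\chi')&=1-\chi'^{-1}(\overline\fp)\bfa_p(f)+\chi'^{-2}(\overline\fp)\epsilon(p)p^{k-1}.
\end{align*}
Let $AJ$ denote the $p$-adic Abel--Jacobi map.

\begin{thm}\label{higher}
Assume \textup{(H)}. For all but finitely many $\chi\in\bigcup_n\Sigma_m(c\ell^n)$ satisfying \textup{(L1)} and \textup{(L2)}, the number
\[
\frac{\cE_p(f,\chi')}{j!}\,AJ(\Delta_{\chi'})(\omega_f\wedge\omega_1^j\eta_1^{k-2-j})
\]
is a $p$-adic unit.
\end{thm}
\begin{proof}
Let $\tilde g$ be the $p$-adic modular form of weight $k+2m$ with expansion $\sum_{p\nmid n}n^m\bfa_n(f)q^n$. By \cite[Lem.~3.22, Lem.~3.23, Prop.~3.24]{BDP1}, summed as in the proof of \cite[Thm.~5.13]{BDP1}, the displayed number equals
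\[
b^j\sum_{[\fa]\in\Pic(\cO_b)}\chi^{-1}(\fa)\,\tilde g(\fa*x_b).
\]
This reduces to a non-zero multiple of $P(\chi)$, so Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The hypotheses of \cite[Thm.~4.6]{Bu} give ours as in the introduction. The root number at $v$ is now $-v^{1+m}\bfa_v(f)/\chi_v(\varpi_v)$. Thus Theorem \ref{higher} gives the case $r_1=r_2$ of that theorem. The other cases are reduced to this one in \cite{Bu} by \cite[Prop.~4.1.2]{BDP2}, a step which we do not revisit.
\end{remark}

\appendix
\section{Toric modular forms}
\noindent
This appendix shows that the form $g^*$ of \eqref{gstar} is non-zero. The only global input is Corollary \ref{ihara}.

\begin{lm}\label{sph}
Let $v\ne p$, and let $\phi\in\cS$ be non-zero and fixed by $\GL_2(\Z_v)$. Let $\kappa:\Q_v/\Z_v\to\F$ have finite support, with $\kappa(1/v)\ne\kappa(0)$. Then $\sum_t\kappa(t)u(t)\phi$ is not fixed by $u(1/v)$.
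\end{lm}
\begin{proof}
Choose a group $B=v^{-e}\Z_v/\Z_v$ with $e\ge1$ which contains the support of $\kappa$. Decompose $\phi=\sum_\xi\phi_\xi$ according to the characters $\xi$ of $B$, acting through $u$. The diagonal matrices in $\GL_2(\Z_v)$ permute transitively the $\phi_\xi$ with $\xi(1/v)\ne1$. These are not all zero, since $\phi$ is not fixed by $u(1/v)$, by Corollary \ref{ihara}. So they are all non-zero. As $\kappa$ is not invariant under translation by $1/v$, we have $\sum_t\kappa(t)\xi(t)\ne0$ for one such $\xi$. The $\xi$-component of $\sum_t\kappa(t)u(t)\phi$ is then non-zero.
\end{proof}

\begin{prop}\label{toric}
Let $\chi\in\Sigma_m(c\ell^n)$ and $\lambda=\lambda_\chi$.
\begin{itemize}
\item[(i)] If $\chi$ satisfies \textup{(L1)} and \textup{(L2)}, then $g^*\ne0$.
\item[(ii)] If \textup{(L2)} fails at $v$, then $g+\lambda(\varpi_v)\varpi_vg=0$.
\end{itemize}
\end{prop}
\begin{proof}
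The form $g^*$ is obtained from $g$ by applying one operator at each prime $v\mid c\ell d_K$, namely
\[
\Pi_\ell=\sum_t\psi(t)u(t),\qquad \Pi_v=\sum_{\tau\in\cT_v/\Q_v^\times\cO_{c,v}^\times}\lambda(\tau)\tau\quad(v\ne\ell).
\]
Let $\phi\ne0$ be obtained from $g$ by operators at primes other than $v$. At $v$, it has the same transformation law and the same $T_v$-eigenvalue as $g$. For (i), it suffices by induction to show that $\Pi_v\phi\ne0$. For $v=\ell$ this follows from Lemma \ref{sph}.

\medskip\noindent\underline{The case $v\nmid\ell N$}.
Let $v^e\,\|\,c$, with $e\ge0$. We choose $\theta$ with $\cO_v=\Z_v[\theta]$ as follows. If $v$ is ramified, $\theta$ is a uniformiser. If $v$ splits, $\theta=(-1,0)$. If $v$ is inert and $e=1$, we require $\lambda(1+\theta)\ne1$, which is possible by (L1). Otherwise $\theta$ is arbitrary. Since $\phi$ is fixed by $\GL_2(\Z_v)$, we may compute in the basis $(e_1,e_2)=(v^e\theta,1)$ of $\Lambda_v$, and $\tau\phi$ depends only on the lattice
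\[
\tau\Lambda_v=\Z_v\tau+v^e\tau\cO_v .
\]

Represent each class by $\tau=a+b\theta$, where $a,b\in\Z_v$ are not both divisible by $v$. Then $\tau$ is a unit, or a uniformiser if $v$ is ramified and $v\mid a$. If $v\mid a$, then $\tau\Lambda_v$ lies between $\Z_ve_1$ and $\Q_ve_1+v\Z_ve_2$. So it is stable under $u(1/v)$, and $u(1/v)$ fixes $\tau\phi$. If $v\nmid a$, we may take $\tau=1+tv^e\theta$ with $t\in v^{-e}\Z_v$. Then $\tau\Lambda_v=u(t)\Lambda_v$, and the class of $\tau$ corresponds to $t\bmod\Z_v$. Hence, up to a vector fixed by $u(1/v)$,
\[
\Pi_v\phi=\sum_t\kappa(t)u(t)\phi,\qquad
\kappa(t)=\begin{cases}\lambda(1+tv^e\theta)&\text{if }1+tv^e\theta\in\cO_v^\times,\\0&\text{otherwise.}\end{cases}
\]

By Lemma \ref{sph}, it remains to check that $\kappa(1/v)\ne1$. If $e=0$, or if $e=1$ and $v$ splits, then $\kappa(1/v)=0$. If $e=1$ and $v$ is inert, this is the choice of $\theta$. In the other cases, $1+v^{e-1}\theta$ generates the group $\cO_{c/v,v}^\times/\cO_{c,v}^\times$ of order $v$. The character $\chi_v$ is non-trivial on this group, since its conductor is $v^e\cO_v$. As $v\ne p$, so is $\lambda$.

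\medskip\noindent\underline{The case $v\mid N$}.
Here $v$ is ramified, $v\,\|\,N$ and $\Lambda_v=\cO_v$. Let $W$ be the action of $\varpi_v^{-1}$, and put $\mu=\lambda(\varpi_v)$. Then $\Pi_v\phi=\mu^{-1}(W+\mu)\phi$ and $W^2\phi=\mu^2\phi$. Let $C\subset\langle\bt\rangle$ be the subgroup of order $v$. The operator $W$ replaces $(E,C)$ by $(E/C,E[v]/C)$.

The stabiliser of $C$ in $\GL_2(\Z_v)$ acts on $\phi$ through $\epsilon_v$ of its action on $C$. It acts on $W\phi$ through $\epsilon_v$ of its action on $E[v]/C$. If $\epsilon_v\not\equiv1\bmod\fm_p$, these characters differ, so $\Pi_v\phi\ne0$.

Suppose that $\epsilon_v\equiv1\bmod\fm_p$. Then the level structure at $v$ enters $\phi$ only through $C$. Let $\mu'=v^{1+m}\bfa_v(f)$ be the eigenvalue of $T_v$. We have
\[
\big((W+\mu')\phi\big)(E,C)=\sum_{|C'|=v}\phi(E/C',E[v]/C'),
\]
which does not depend on $C$. So $(W+\mu')\phi$ is fixed by $\GL_2(\Z_v)$. If $W$ acts on this vector by a scalar, it is also fixed by the stabiliser of $\varpi_v^{-1}\Lambda_v$, and it vanishes by Corollary \ref{ihara}.

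If $\Pi_v\phi=0$, this applies to $(W+\mu')\phi=(\mu'-\mu)\phi$, and gives $\mu'=\mu$. Conversely, if $\mu'=\mu$, then $W$ acts on $(W+\mu)\phi$ by $\mu$, so $\Pi_v\phi=0$. Thus $\Pi_v\phi=0$ exactly when (L2) fails at $v$. This completes the proof of (i). Taking $\phi=g$ gives (ii).
\end{proof}

\begin{remark}
Condition (L2) can fail at a prime $v\mid N_\epsilon$ while (1), (2) and (C3) hold and $c=1$. Take $p=7$, and let $\overline\rho$ be the surjective mod $7$ representation of the elliptic curve $X_0(11)$. Choose a prime $v\nmid 77$ with $\overline\rho(\mathrm{Frob}_v)=1$. Then $v\equiv1\bmod7$, so there is a character $\epsilon$ of order $7$ and conductor $v$. By Carayol's lemma \cite{Ca}, $\overline\rho$ arises from a weight two newform $f$ with character $\epsilon$ and level dividing $11v$. Its coefficient $\bfa_v(f)$ reduces to an eigenvalue of $\overline\rho(\mathrm{Frob}_v)$, hence to $1$.

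Let $K$ be ramified at $v$ and split at $7$ and $11$. Extend \eqref{cc} to a character $\eta\in\Sigma(1)$ of $7$-power order. The finite root numbers are $1$, since $f$ is a principal series at $v$ and $\epsilon(-1)=1$. But $(\eta\nu)_v(\varpi_v)\equiv1\equiv\bfa_v(f)$ for every ring class character $\nu$ of odd order and $\ell$-power conductor. By Theorem A(ii), none of the corresponding logarithms, once normalised, is a unit.
\end{remark}

\end{document}
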